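# Fall, rise and fall of the mean delay time – An exact band-centre analysis of a finite Anderson chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joshi and Jayannavar found numerically that the mean reflection delay time of a finite Anderson chain falls, rises and falls again as the disorder grows. We prove this behaviour for long chains and locate both turning points. At the band centre, the mean delay is given uniformly in the length $L$ by an explicit function of $L/\xi$, where $\xi$ is the localization length. This function has exactly one minimum, at $\xi\simeq14.4L$, and no maximum. The maximum of the mean delay therefore does not mark the onset of localization. It lies at $\xi\simeq2.57L^{1/2}$ for uniform disorder, at $\xi\simeq6.28L^{1/3}$ for Gaussian disorder, and at $\xi$ of order one for positive excess kurtosis. Away from the band centre the scaling function is constant. We also obtain the ballistic delay distribution at the band centre, which is non-Gaussian and has variance proportional to $L^4$.

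## 1. INTRODUCTION

The Wigner delay time $\tau$ measures how long a scatterer holds a wave [1]. For a one-dimensional sample closed at one end it is the energy derivative of the reflection phase. It is closely tied to the density of states and to the low-frequency response of a conductor [2].

For weak disorder the standard theory is that of Texier and Comtet [3]. After averaging over the rapidly rotating phase, they represent $\tau$ as an exponential functional of Brownian motion. With $\tau_0$ the round-trip time of the clean sample, this gives

$$
\langle\tau\rangle=\tau_0\quad\text{for all }L/\xi,\qquad \operatorname{Var}\tau\propto L^3\quad\text{for }L\ll\xi, \tag{1}
$$

and Gaussian fluctuations in the ballistic regime. Ossipov, Kottos and Geisel [4] gave recursions for the phase and delay on a lattice and recovered the stationary delay distribution at generic energies. Fyodorov [5] has recently studied finite-length resonance statistics and their relation to the delay.

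The simulations of Joshi and Jayannavar [6] disagree with (1). They show a minimum of $\langle\tau\rangle$ near $\xi\sim20L$ and a maximum near $\xi\sim L$. These were read as crossovers from Born scattering to multiple scattering to localization. The simulations also show a skewed ballistic distribution and a variance fitted by $L^{3.56}$. To our knowledge none of this has been derived.

Those simulations were made at the band centre, where the Kappus–Wegner anomaly [7] invalidates phase averaging. For the infinite chain, Derrida and Gardner [8] computed the anomalous density of states, and systematic expansions were developed in [9]. The elliptic stationary phase distribution and its consequences are studied in [10], and a diffusion limit of the transfer matrix is proved in [11].

Neither the infinite-length limit nor the diffusion limit suffices here, because the maximum turns out to lie between them. In this paper we control $\langle\tau\rangle$ and its derivatives with respect to the disorder uniformly in $L$. This gives the exact finite-length curve and the number and positions of its extrema at weak disorder.

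## 2. ANALYTICAL TECHNIQUE

We set $\hbar$ and the hopping amplitude to one and take

$$
H=\sum_{n\ge1}\Big(\epsilon_n|n\rangle\langle n|-|n\rangle\langle n+1|-|n+1\rangle\langle n|\Big).
$$

In the lead, $n>L$, the site energies vanish. In the sample $\epsilon_n=\sigma x_n$, where the $x_n$ are independent with an even density $p$ of unit variance. We assume $\int(1+|x|)^j|dp(x)|<\infty$ for every $j$. This covers the uniform, Gaussian and two-sided exponential laws. The cumulants of $p$ are denoted by $\kappa_j$, and

$$
s=\sigma^2,\qquad t=sL,\qquad \xi=8/s .
$$

For the uniform law on $[-W/2,W/2]$ we have $s=W^2/12$ and $\kappa_4=-6/5$. Then $\xi=96/W^2$ is the nominal localization length used in [6].

**Phase recursion.** Let $E=-2\cos k$ with $0<k<\pi$. Write $\psi_n=R_n\sin\theta_n$ and $\psi_{n+1}=R_n\sin(\theta_n+k)$, with $\theta_0=0$ and $R_0=1$. As in [4],

$$
\cot\theta_n=\cot(\theta_{n-1}+k)+\epsilon_n/\sin k, \tag{2}
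$$

on the branch that is continuous in $\epsilon_n$ and equals $\theta_{n-1}+k$ at $\epsilon_n=0$. The delay is $\tau=2\partial_E\theta_L$, so $\tau_0=L/\sin k$. Moving the reference plane only adds a constant. Differentiating (2) gives

$$
\tau\sin k=\sum_{n=0}^{L-1}\frac{\partial\theta_L}{\partial\theta_n}+\frac{\cos k}{\sin^2k}\sum_{n=1}^{L}\epsilon_n\sin^2\theta_n\frac{\partial\theta_L}{\partial\theta_n},\qquad \frac{\partial\theta_L}{\partial\theta_n}=\frac{R_n^2}{R_L^2}. \tag{3}
$$

Let $Pf(\theta)$ be the mean of $f(\theta_1)$ given $\theta_0=\theta$, and write $\partial=\partial_\theta$. On smooth functions $P$ is smooth and even in $\sigma$, hence smooth in $s\ge0$. In particular $P\theta=\theta+k+s\,d_s$, where $d_s$ is $\pi$-periodic and smooth in $s$. Put

$$
u_m=\partial P^m\theta=1+s\sum_{j<m}\partial P^jd_s,\qquad M_L(s)=\langle\tau\rangle/\tau_0 .
$$

At $E=0$, Eq. (3) and the Markov property give the exact formula

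$$
M_L=\frac1L\sum_{n=0}^{L-1}(P^nu_{L-n})(0). \tag{4}
$$

**The band centre.** Let $S$ be translation by $\pi/2$, and put $X=\cos^2\theta\,\partial$ and $Y=SXS=\sin^2\theta\,\partial$. The flow $g_\epsilon$ of $-X$ satisfies $\tan g_\epsilon(\theta)=\tan\theta-\epsilon$. At $E=0$ we have $P=AS$, where $Af=\langle f\circ g_\epsilon\rangle$. Therefore

$$
P^2=A\,(SAS)=1+2s\Delta+O(s^2),\qquad \Delta=\tfrac14(X^2+Y^2).
$$

Introduce

$$
y=\int_0^{2\theta}\frac{d\phi}{\sqrt{1-\frac12\sin^2\phi}} .
$$

In terms of Jacobi functions of parameter $1/2$, we have $\cos2\theta=\operatorname{cn}y$ and $\cos^4\theta+\sin^4\theta=\operatorname{dn}^2y$. Hence $X^2+Y^2=(\operatorname{dn}y\;\partial)^2$, that is,

$$
\Delta=\partial_y^2 .
$$

The variable $y$ has period $4K$, where $K=1.854075\ldots$ is the complete elliptic integral, and $S$ shifts it by $2K$. With $c_m=1/\cosh\pi m$ and $\operatorname{nd}=1/\operatorname{dn}$, the standard formulas [12] read

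$$
\operatorname{dn}y=\frac{\pi}{2K}\sum_{m\in\mathbb Z}c_me^{i\pi my/K},\qquad \operatorname{nd}y=\sqrt2\,\operatorname{dn}(y+K). \tag{5}
$$

**A uniform relaxation estimate.** Let $\|f\|_\nu$ be the Sobolev norm of order $\nu$ on $\pi$-periodic functions, and $|f|_\nu$ the same norm modulo constants. For operators, $T=O(a)$ means that for each $\nu$ there are $\nu'$ and $C$, independent of $s$ and $n$, with $\|Tf\|_\nu\le Ca\|f\|_{\nu'}$. We add "modulo constants" when $|\cdot|$ replaces $\|\cdot\|$.

**Lemma.** *Fix $k$ and $s_1$. There is $c>0$ such that, for $0<s\le s_1$,*

$$
P^n=O(e^{-csn})\quad\text{modulo constants}. \tag{6}
$$

*At $E=0$, the difference $P^n-e^{ns\Delta}S^n$ is $O(s)$, and it is $O(se^{-csn})$ modulo constants.*

Since $P$ contracts the supremum norm, (6) also gives $P^n=O(1)$. The first two steps below adapt known ideas: a norm gap in a unitary representation [13], and the use of two consecutive sites [14].

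*Proof.* The fixed substitution $\cot\vartheta=\cos k+\sin k\cot\theta$ turns (2) into the band-centre recursion with $\epsilon_n-E$ in place of $\epsilon_n$. Steps 1 and 2 are unaffected by this shift, so we write them in band-centre notation.

*Step 1: a gap in one norm.* Use the real Hilbert norm

$$
\|f\|^2=\iint\frac{(f(\theta)-f(\theta'))^2}{\sin^2(\theta-\theta')}\,d\theta\,d\theta' .
$$

It is equivalent to $|f|_{1/2}$ and invariant under projective maps. Thus $X$ and $Y$ generate isometry groups and are skew-adjoint.

The characteristic function of $p$ obeys $|\hat p(\omega)|^2\le(1+c_0\omega^2)^{-1}$ for some $c_0>0$. This follows from unit variance near zero, from $|\hat p|<1$ away from zero, and from bounded variation at infinity.

For unit vectors $f,g$, set $a=A^*f$ and $b=SASg$. The spectral theorem gives $\|a\|^2+c_0s\|Xa\|^2\le1$ and $\|b\|^2+c_0s\|Yb\|^2\le1$. Hence

$$
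2(f,P^2g)=2(a,b)\le2-c_0s\big(\|Xa\|^2+\|Yb\|^2\big)-\|a-b\|^2 .
$$

Choose $a$ with zero mean and let $\varphi$ be a primitive of it. Then $a=X\varphi+Y\varphi$, and both terms have norm at most $C\|a\|$. Consequently

$$
\|a\|^2=(a,X\varphi)+(b,Y\varphi)+(a-b,Y\varphi)\le C\|a\|\big(\|Xa\|+\|Yb\|+\|a-b\|\big).
$$

Thus $(a,b)\le1-c's\|a\|^2$. Since also $(a,b)\le\|a\|$, we obtain $\|P^2\|\le e^{-2cs}$ for some $c>0$.

*Step 2: smoothing.* The recursion gives $\partial_{\epsilon_1}\theta_2=-\sin^2\theta_1\,\partial\theta_2/\partial\theta_1$ and $\partial_{\epsilon_2}\theta_2=-\cos^2\theta_1\,\partial\theta_2/\partial\theta_1$. Therefore

$$
\partial_\theta f(\theta_2)=-g'_{\epsilon_1}(\theta)\,(\partial_{\epsilon_1}+\partial_{\epsilon_2})f(\theta_2).
$$

Average this identity and integrate by parts in $\epsilon_1,\epsilon_2$. All derivatives of $g_{\pm\epsilon}$ grow polynomially in $\epsilon$. Our assumption on $p$ thus gives $|P^2f|_{\nu+1}\le C\sigma^{-1}|f|_\nu$ for integers $\nu\ge0$. Together with Step 1,

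$$
|P^nf|_\nu\le Cs^{-\gamma}e^{-csn}|f|_{\nu'} \tag{7}
$$

with $\gamma=\nu/2$.

*Step 3: removing $s^{-\gamma}$.* Put $Q=P^2$. We use a comparison

$$
Q(1+s\Gamma)=(1+s\Gamma)Q_0+\Omega,\qquad \Omega=O(s^2),
$$

in which $\Gamma$ and $\Omega$ annihilate constants. At $E=0$ take $\Gamma=0$ and $Q_0=e^{2s\Delta}$.

At $E\ne0$, let $S_k$ be translation by $k$, so that $P=S_k(1+sY^2/(2\sin^2k))+O(s^2)$. Decompose $Y^2/(2\sin^2k)=\sum_{|j|\le2}Y_j$, where $Y_j$ is $e^{2ij\theta}$ times an operator with constant coefficients. In particular $Y_0=3\partial^2/(16\sin^2k)$. Set

$$
\Gamma=\sum_{j\ne0}\frac{Y_j}{e^{-2ijk}-1},\qquad P_0=S_ke^{sY_0},\qquad Q_0=P_0^2 .
$$

The denominators are nonzero because $k\ne\pi/2$. Comparing terms of order $s$ gives

$$
P(1+s\Gamma)=(1+s\Gamma)P_0+O(s^2), \tag{8}
$$

and applying this twice gives the required comparison.

In both cases $Q_0^m=O(e^{-2\lambda_0sm})$ modulo constants for some $\lambda_0>0$, and we may assume $c<\lambda_0$. Telescoping gives

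$$
Q^m=(1+s\Gamma)Q_0^m-sQ^m\Gamma+\sum_{i+j=m-1}Q^i\,\Omega\,Q_0^j . \tag{9}
$$

Inserting (7) on the right reproduces (7) with $\max(\gamma-1,0)$ in place of $\gamma$, the same $c$, and a larger $\nu'$. Finitely many repetitions prove (6).

At $E=0$, inserting (6) in (9) gives $Q^m-Q_0^m=O(se^{-2csm})$ modulo constants. In the supremum norm the sum in (9) is $O(s)$, because $Q$ is a contraction and $\Omega$ annihilates constants. Odd powers follow from $P=e^{s\Delta}S+O(s)$. ∎

## 3. Results and discussion

### The mean delay

Put

$$
\lambda=\pi^2/K^2=2.87108\ldots,\qquad F_\infty=\lambda/\sqrt8=1.01508\ldots,
$$

and define

$$
F(t)=F_\infty\sum_{m,j\in\mathbb Z}(-1)^jc_mc_j\int_0^1e^{-\lambda t[(1-\zeta)m^2+\zeta(m+j)^2]}\,d\zeta . \tag{10}
$$

**Result 1.** *Fix $E\in(-2,2)$ and $s_1$. Uniformly in $L\ge1$ and $s\le s_1$,*

$$
\frac{\langle\tau\rangle}{\tau_0}=\begin{cases}F(sL)+O(s),&E=0,\\ 1+O(s),&E\ne0.\end{cases}
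$$

*Proof.* At $E=0$ we have $d_s=\frac12X^2\theta+O(s)$, so $d_0+Sd_0=2\Delta\theta$. Apply the Lemma to the sum defining $u_m$ and pair consecutive terms. This produces a Riemann sum with an exponentially decaying integrand. Thus $u_m=U(ms)+O(s)$ in every Sobolev norm, uniformly in $m$, where

$$
U(t)=1+\int_0^t\partial e^{t'\Delta}\Delta\theta\,dt'=\partial e^{t\Delta}\theta=\operatorname{nd}\cdot\,e^{t\Delta}\operatorname{dn}.
$$

The function $U$ is $S$-invariant and has bounded derivatives. A second use of the Lemma in (4) gives

$$
M_L=\int_0^1\Big[e^{\zeta t\Delta}\big(\operatorname{nd}\cdot\,e^{(1-\zeta)t\Delta}\operatorname{dn}\big)\Big](0)\,d\zeta+O(s). \tag{11}
$$

By (5), the integral equals $F(t)$.

At $E\neq0$, the expansion (8) also applies to the function $\theta$. Hence $h=\theta+s\Gamma\theta$ satisfies $Ph=h+k+O(s^2)$, with a periodic remainder. Iterating, differentiating and using (6) gives $u_m=1+O(s)$ uniformly in $m$. The first sum in (3) therefore has mean $L(1+O(s))$.

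A term of the second sum has mean $\langle\epsilon_nf(\theta_n)\rangle$, where $f=u_{L-n}\sin^2\theta$ has bounded derivative. This is $O(s)$, because $\theta_n=\theta_{n-1}+k+O(|\epsilon_n|)$ and $\epsilon_n$ is centred and independent of $\theta_{n-1}$. ∎

Thus the dip and recovery seen in [6] survive in the weak-disorder limit at no fixed energy other than the band centre. From now on $E=0$.

### The minimum

**Result 2.** *The function $F$ has exactly one critical point $t_*$ on $[0,\infty)$, and it is a nondegenerate minimum. Moreover,*

$$
F(t)=1-\frac t4+O(t^2)\quad(t\to0),\qquad F(t)=F_\infty-\frac Bt+O(e^{-\lambda t})\quad(t\to\infty), \tag{12}
$$

*where*

$$
B=\frac1{\sqrt2}\sum_{m\ge1}(-1)^{m+1}\frac{c_m(1+c_m)}{m^2}=0.06561\ldots
$$

*Proof.* The first expansion follows from the integral in (11) and $\operatorname{dn}''(0)=-1/2$. The second comes from the terms of (10) with $m=0$ or $m+j=0$.

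Write $F(t)=F_\infty\int e^{-\lambda t\omega}\,d\varrho(\omega)$. The signed measure $\varrho$ is the sum, with weights $(-1)^jc_mc_j$, of the uniform probability measures between $m^2$ and $(m+j)^2$. Coinciding endpoints give a point mass. Let

$$
N(\omega)=\int_{[0,\omega]}\omega'\,d\varrho(\omega').
$$

On $(0,1)$ the density of $\varrho$ is the constant $-\lambda B/F_\infty$, so $N<0$ there. For $\omega\ge1$, keep only the positive terms with $m=\pm1$, $j=0$, and subtract the whole first moment of every negative term:

$$
N(\omega)\ge2c_1-\sum_{m}\sum_{j\ \rm odd}c_mc_j\big(m^2+\tfrac12j^2\big).
$$

The values $c_1=0.086267$, $c_2=0.003735$, $c_3=0.000161$ and the bound $c_m<2e^{-\pi|m|}$ give

$$
\sum c_m<1.181,\quad\sum m^2c_m<0.206,\quad\sum_{\rm odd}c_j<0.173,\quad\sum_{\rm odd}j^2c_j<0.176 .
$$

Hence $N(\omega)>0.172-0.140>0$ for $\omega\ge1$.

We finish as in Laguerre's rule of signs. Integration by parts gives

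$$
-\frac{e^{\lambda t}F'(t)}{F_\infty\lambda^2t}=\int_0^\infty N(\omega)\,e^{-\lambda t(\omega-1)}\,d\omega .
$$

The right side has a strictly negative $t$-derivative, because $(\omega-1)N(\omega)>0$ almost everywhere. It is positive for small $t$ by (12), and it tends to $-\infty$ as $t\to\infty$. So $F'$ has exactly one zero, and that zero is simple. ∎

With $x=\lambda t$, the first terms of (10) are

$$
\frac F{F_\infty}\simeq1-\frac{0.18558}x+\Big(0.17318+\frac{0.18231}x\Big)e^{-x}+\Big(0.00747+\frac{0.00318}x\Big)e^{-4x},
$$

and the next exponential is $e^{-9x}$. This gives

$$
t_*\simeq0.555,\qquad F(t_*)\simeq0.956 .
$$

The minimum is therefore at $\xi\simeq14.4L$, to be compared with the estimate $\xi\sim20L$ of [6]. The limit $F_\infty$ reproduces the Derrida–Gardner enhancement of the density of states [8].

### The maximum and the three regimes

Since $F$ increases for all $t>t_*$, the maximum must come from corrections to scaling. Define an exponent $\alpha$ and a constant $D$ by

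$$
\begin{aligned}
&\alpha=1,\quad D=-\kappa_4F_\infty\Big(\frac{23}{192}-\frac{\pi}{8K^2}\Big)&&\text{if }\kappa_4\ne0,\\
&\alpha=2,\quad D=F_\infty\Big(\frac1{64}+\frac{17\kappa_6}{3072}\Big)&&\text{if }\kappa_4=0 .
\end{aligned} \tag{13}
$$

The first bracket equals $0.005555\ldots$. Hence $D>0$ for both uniform and Gaussian disorder.

**Result 3.** *Suppose $D\ne0$. There are $s_0>0$ and $L_0$, depending only on $p$, such that the following holds for $L\ge L_0$.*

*(a) If $D>0$, then $M_L$ has exactly two critical points $s_-<s_+$ in $[0,s_0]$. It strictly decreases, increases and decreases on the three resulting intervals. As $L\to\infty$,*

$$
s_-\sim\frac{t_*}L,\qquad s_+\sim\Big(\frac{B}{\alpha DL}\Big)^{1/(\alpha+1)},\qquad M_L(s_-)\to F(t_*),\qquad M_L(s_+)\to F_\infty .
$$

*(b) If $D<0$, the minimum $s_-\sim t_*/L$ is the only critical point in $[0,s_0]$. A maximum occurs in an interval $(s_0,s_1)$ that does not depend on $L$.*

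In terms of $\xi$, the result reads as follows.

| Site energies | Minimum | Maximum |
|---|---|---|
| Uniform | $\xi\simeq14.4L$, or $W\simeq2.58L^{-1/2}$ | $\xi\simeq2.57L^{1/2}$, or $W\simeq6.11L^{-1/4}$ |
| Gaussian | $\xi\simeq14.4L$ | $\xi\simeq6.28L^{1/3}$ |
| $\kappa_4>0$ | $\xi\simeq14.4L$ | $\xi$ of order one |

*Proof. Step 1: bulk and boundary terms.* The operator $G_s=(P^2-1)/(2s)$ is smooth in $s$, with $G_0=\Delta$. Modulo constants it has the inverse $-2s\sum_mP^{2m}$, which is $O(1)$ by (6). The identity

$$
G_s^{-1}-G_{s'}^{-1}=G_s^{-1}(G_{s'}-G_s)G_{s'}^{-1}
$$

shows that this inverse is smooth in $s$, including at $s=0$. The same is then true of

$$
\mathcal R=s\sum_{n\ge0}P^n=-\tfrac12(1+P)G_s^{-1}\qquad\text{(modulo constants)}
$$

and of the stationary average

$$
\Pi f=\lim_nP^nf(0)=f(0)-(G_sG_s^{-1}f)(0).
$$

In the last formula the outer $G_s$ maps classes modulo constants to functions.

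Put $\chi=\mathcal Rd_s$, $u=1+\partial\chi$ and $\ell f=f(0)-\Pi f$. Then $u_m=u-\partial P^m\chi$ and $P^nf(0)=\Pi f+\ell P^nf$. Substituting in (4) gives

$$
M_L(s)=\mu(s)-\frac{B_s}{t}+e_L(s), \tag{14}
$$

where $\mu=\Pi u$ and $B_s=\Pi\partial P\mathcal R\chi-\ell\mathcal Ru$ are smooth in $s$, and

$$
e_L=\frac{\Pi\partial P^{L+1}\mathcal R\chi-\ell P^L\mathcal Ru}{t}-\frac1L\sum_{n<L}\ell P^n\partial P^{L-n}\chi .
$$

By the product rule and (6), $(s\partial_s)^jP^n=O((1+sn)^je^{-csn})$ modulo constants. Since $\ell$ and $\partial$ annihilate constants,

$$
|(s\partial_s)^je_L|\le Ct^je^{-ct}\qquad(t\ge1,\ j\le2). \tag{15}
$$

Letting $L\to\infty$ at fixed $t$ and comparing with (12) gives $\mu(0)=F_\infty$ and $B_0=B$.

*Step 2: a formula for $\mu$.* We have $P(\theta+\chi)=\theta+\chi+\text{const}$. Differentiating gives

$$
u=\tilde ASu,\qquad \tilde Af=\langle g_\epsilon'\,f\circ g_\epsilon\rangle .
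$$

Because $p$ is even, $\tilde A$ is the adjoint of $A$ in $L^2(d\theta)$. Hence $Su$ is invariant under $P^*=S\tilde A$. As $\int_0^\pi u\,d\theta=\pi$, the stationary density is $Su/\pi$. Writing $f_\pm=(f\pm Sf)/2$, we obtain

$$
\mu=\frac1\pi\int_0^\pi u\,Su\,d\theta=\frac1\pi\int_0^\pi(u_+^2-u_-^2)\,d\theta,\qquad(\tilde A+1)u_-=(\tilde A-1)u_+ . \tag{16}
$$

*Step 3: expansion of $\mu$.* We show that

$$
\mu(s)=F_\infty-Ds^\alpha+O(s^{\alpha+1}). \tag{17}
$$

Since $u$ is smooth in $s$, it suffices to match Taylor coefficients.

In this step primes denote $y$-derivatives. Put $z=\operatorname{cn}/\operatorname{dn}^2$ and $v=\operatorname{nd}^2-1$. Under $S$, $z$ is odd and $v$ is even. The differential equations of the Jacobi functions give

$$
\begin{gathered}
z^2=1-v^2,\qquad v'^2=2v(1-v^2),\qquad v''=1-3v^2,\\
z'^2=2v^3,\qquad z'v'=-2v^2z,\qquad z''=-3vz .
\end{gathered}
$$

Also $X^2=(2+2z)\partial_y^2+z'\partial_y$.

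Write $u=(\pi/2K)\operatorname{nd}\cdot\,q$, so that $q$ is a constant multiple of $\partial_y(\theta+\chi)$. The action of $X^2$ induces on $q$ the operator

$$
\mathcal Nq=2q''+(2zq'+z'q)' .
$$

Its first term preserves $S$-parity and its second reverses it. As a formal series, $\log\tilde A$ becomes $\sum_j\kappa_{2j}s^j\mathcal N^j/(2j)!$. The last equation in (16) says $u_-=\tanh(\frac12\log\tilde A)u_+$, that is,

$$
q_-=\Big\{\frac s4\mathcal N+\frac{\kappa_4s^2}{48}\mathcal N^2+\Big(\frac{\kappa_6}{1440}-\frac1{192}\Big)s^3\mathcal N^3+\cdots\Big\}q_+ . \tag{18}
$$

Let $\overline f$ be the average over $y$, and $[f]$ the normalized average with weight $\operatorname{nd}y$. Then

$$
\overline{q_+}=1,\qquad \mu=F_\infty\,[q_+^2-q_-^2].
$$

We have $\mathcal N1=z''$, $(\mathcal N^21)_+=V_1''$ and $(\mathcal N^31)_+=V_2''$, where

$$
\begin{aligned}
V_1&=2zz''-\tfrac12z'^2=5v^3-6v,\\
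V_2&=2V_1''+4zz''''-2z'z'''+z''^2=315(v^2-v^4)-24 .
\end{aligned}
$$

The second evaluation uses $z''''=(30v^2-3)z$, $z'z'''=6v^2-12v^4$ and $(v^3)''=15v^2-21v^4$.

Averaging $v''$, $(v^2)''=6v-10v^3$ and $(v^3)''$ over $y$ gives

$$
\overline{v^2}=\tfrac13,\qquad\overline{v^3}=\tfrac35\overline v,\qquad\overline{v^4}=\tfrac5{21}.
$$

Legendre's relation gives $\overline v=\pi/(2K^2)$. The shift $y\to y+K$ turns $v$ into $\cos^22\theta$ and $\operatorname{nd}y\,dy$ into a multiple of $d\theta$. Hence $[v^j]=\frac12,\frac38,\frac5{16},\frac{35}{128}$ for $j=1,2,3,4$. Therefore

$$
[V_1]-\overline{V_1}=\frac{3\pi}{2K^2}-\frac{23}{16},\qquad[V_2]-\overline{V_2}=\frac{255}{128},\qquad[z''^2]=\frac{117}{128}.
$$

The even part of the right side of (18) must vanish. Its first two orders, together with the odd part, give

$$
q_+=1-\frac{\kappa_4s}{24}(V_1-\overline{V_1})+O(s^2),\qquad q_-=\frac s4z''+O(s^2).
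$$

This proves (17) for $\kappa_4\ne0$. For $\kappa_4=0$ the next order gives

$$
q_+=1-2s^2\Big(\frac{\kappa_6}{1440}-\frac1{192}\Big)(V_2-\overline{V_2})+O(s^3).
$$

The coefficient of $s^2$ in $\mu/F_\infty$ is then

$$
-4\Big(\frac{\kappa_6}{1440}-\frac1{192}\Big)\frac{255}{128}-\frac{117}{2048}=-\frac1{64}-\frac{17\kappa_6}{3072},
$$

as claimed.

*Step 4: counting the critical points.* By (14) and (15),

$$
Ls^2\,\partial_sM_L=Ls^2\mu'(s)+\beta_L(s),\qquad\beta_L=B_s-s\partial_sB_s+ts\,\partial_se_L ,
$$

and both $\beta_L-B$ and $s\partial_s\beta_L$ are $O(s+t^3e^{-ct})$ for $t\ge1$. Choose $s_0$ small and $T>t_*$ large, so that these errors are much smaller than $B$ on $T/L\le s\le s_0$.

If $D>0$, the ratio $-Ls^2\mu'/\beta_L$ is positive on this interval. Its logarithmic derivative with respect to $\log s$ is close to $\alpha+1$, so it strictly increases. As $L\to\infty$ it tends to zero at $s=T/L$ and to infinity at $s=s_0$. It therefore equals one at exactly one point $s_+$, which is a maximum of $M_L$.

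At that point $Ls_+^{\alpha+1}$ is bounded above and away from zero. Hence $s_+\to0$, $Ls_+\to\infty$ and $\beta_L(s_+)\to B$. This gives $\alpha DLs_+^{\alpha+1}\to B$, and (14) gives $M_L(s_+)\to F_\infty$.

If $D<0$, then $\partial_sM_L>0$ on the whole interval.

It remains to treat $0\le t\le T$, where $\partial_t=L^{-1}\partial_s$. For $n\le L$, the derivative $\partial_s^jP^n$ is a sum of at most $L^j$ products. Each contains at most $j+1$ powers of $P$ and at most $j$ differentiated factors, so each is $O(1)$. By (4) and the sum defining $u_m$, every $t$-derivative of $M_L$ is therefore bounded on $[0,T]$ uniformly in $L$.

Result 1 and the Arzelà–Ascoli theorem now give $M_L(t/L)\to F(t)$ in $C^2[0,T]$. By Result 2, for large $L$ there is exactly one critical point in this range. It is a minimum and converges to $t_*$. This proves (a) and the first part of (b).

Finally, $u\,Su$ is $S$-invariant, so (16) can be written as

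$$
\mu=2\int_0^\pi u\;\frac{\sin^2\theta\,Su}{\pi}\,d\theta .
$$

The fraction is the stationary density of $\cot\theta_n=\epsilon_n-\tan\theta_{n-1}$, which is at most $\|p\|_\infty/\sigma$. As $u\ge0$, we get $\mu\le2\pi\|p\|_\infty/\sigma$. In case (b) we have $\mu(s_0)>F_\infty$, so we can fix $s_1>s_0$ with $\mu(s_1)<\mu(s_0)$. For large $L$, the function $M_L$ increases at $s_0$ and satisfies $M_L(s_1)<M_L(s_0)$. It has a maximum in between. ∎

Equation (14) explains the second turning point. The deficit $B/(sL)$ comes from the finite length over which the phase relaxes, and it shrinks as the disorder grows. The bulk value $\mu$ falls by $Ds^\alpha$. The maximum is where these two changes balance, and for long chains this happens far inside the localized regime. At the length $L=50$ used in [6], the scales $2.57L^{1/2}$ and $L$ differ by less than a factor of three.

### The ballistic distribution

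**Result 4.** *Let $L\to\infty$ and $t=sL\to0$. Then, in distribution and with all moments,*

$$
\frac{\tau-L}{sL^2}\longrightarrow Z=\frac12\int_0^1w^2\,d\zeta-\frac12w(1)^2+\int_0^1\zeta\,w\,d\tilde w,
$$

*where $w(\zeta)$ and $\tilde w(\zeta)$ are independent standard Brownian motions. In particular,*

$$
\operatorname{Var}\tau\sim\tfrac12\sigma^4L^4,\qquad\big\langle(\tau-\langle\tau\rangle)^3\big\rangle\sim-\tfrac23\sigma^6L^6 .
$$

*Proof.* Up to signs, the wave function on the odd and even members of the pair $(n,n+1)$ is given by the martingales

$$
a_n=1-\sum_{j\le n,\ j\ \rm even}\epsilon_jb_{j-1},\qquad b_n=\sum_{j\le n,\ j\ \rm odd}\epsilon_ja_{j-1},
$$

and $R_n^2=a_n^2+b_n^2$. For $t\le1$, the Burkholder and Gronwall inequalities bound all moments of the transfer matrix. Its determinant is one, so all moments of $R_L^{-1}$ are bounded too.

Let $\eta_n$ be the sum of $\epsilon_j$ over odd $j\le n$. Repeated use of Burkholder's inequality gives, in every moment norm, first $b_n=O(t^{1/2})$ and $a_n=1+O(t)$, and then

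$$
b_n=\eta_n+O(t^{3/2}),\qquad a_n=1-\sum_{j\le n,\ j\ \rm even}\epsilon_j\eta_j+O(t^2).
$$

Substituting in $\tau=\sum_{n<L}R_n^2/R_L^2$ yields

$$
\frac\tau L-1=\frac1L\sum_{n<L}\eta_n^2-\eta_L^2+2\sum_{j\le L,\ j\ \rm even}\frac jL\,\epsilon_j\eta_j+O(t^2).
$$

By Donsker's theorem, $\eta_{\lfloor\zeta L\rfloor}/\sqrt{t/2}$ converges to $w$. Given the odd sites, the last sum has independent terms. After division by $t$, its coefficients with respect to the $x_j$ tend uniformly to zero in probability. By Lindeberg's theorem it is conditionally Gaussian in the limit, with variance $\int\zeta^2w^2d\zeta$. This proves convergence in distribution. All moments are bounded, so they converge as well.

Itô's formula gives $Z=-\frac14-I(1)$, where $I(\zeta)=\int_0^\zeta\zeta'w\,d(w-\tilde w)$. It also gives

$$
\langle I(1)^2\rangle=2\int_0^1\zeta^3d\zeta=\tfrac12,\qquad\langle Iw^2\rangle=\tfrac23\zeta^3,\qquad\langle I(1)^3\rangle=6\int_0^1\zeta^2\langle Iw^2\rangle\,d\zeta=\tfrac23 .
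$$

These are the stated cumulants. ∎

At the band centre $\tau$ has no term linear in the site energies, which is why the Gaussian $L^3$ law in (1) fails. The limiting skewness is $-4\sqrt2/3$, and its sign agrees with the excess of short delays reported in [6]. The exponent $3.56$ fitted there lies between the band-centre value 4 and the phase-averaged value 3. This suggests that it is an effective crossover exponent, although we do not derive its value.

## 4. Conclusion

For long chains with uniform or Gaussian disorder, we have proved that the mean band-centre delay passes through the three regimes observed by Joshi and Jayannavar. The first two are described by the universal function (10) and are a finite-length form of the Kappus–Wegner anomaly. The start of the third is not universal: even its exponent depends on the fourth cumulant of the site energies.

The count of extrema holds on a fixed interval $0\le s\le s_0$. This covers all localization lengths from infinity down to a constant independent of $L$. We have not estimated $s_0$ or $L_0$, and we have not excluded further extrema at stronger disorder.

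## References

[1] E. P. Wigner, Phys. Rev. **98**, 145 (1955); F. T. Smith, Phys. Rev. **118**, 349 (1960).

[2] C. Texier, Physica E **82**, 16 (2016); arXiv:1507.00075.

[3] C. Texier and A. Comtet, Phys. Rev. Lett. **82**, 4220 (1999).

[4] A. Ossipov, T. Kottos and T. Geisel, Phys. Rev. B **61**, 11411 (2000).

[5] Y. V. Fyodorov, arXiv:2608.15562 (2026).

[6] S. K. Joshi and A. M. Jayannavar, arXiv:cond-mat/9908169 (1999).

[7] M. Kappus and F. Wegner, Z. Phys. B **45**, 15 (1981).

[8] B. Derrida and E. Gardner, J. Physique **45**, 1283 (1984).

[9] A. Bovier and A. Klein, J. Stat. Phys. **51**, 501 (1988); M. Campanino and A. Klein, Commun. Math. Phys. **130**, 441 (1990); I. Goldhirsch, S. H. Noskowicz and Z. Schuss, Phys. Rev. B **49**, 14504 (1994).

[10] F. M. Izrailev, S. Ruffo and L. Tessieri, J. Phys. A **31**, 5263 (1998); H. Schomerus and M. Titov, Phys. Rev. B **67**, 100201 (2003); V. E. Kravtsov and V. I. Yudson, arXiv:1011.1480.

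[11] E. Kritchevski, B. Valkó and B. Virág, Commun. Math. Phys. **314**, 775 (2012); Y. Han, arXiv:2305.08205.

[12] NIST Digital Library of Mathematical Functions, §§19.7, 22.4, 22.11 and 22.13.

[13] C. Shubin, R. Vakilian and T. Wolff, Geom. Funct. Anal. **8**, 932 (1998).

[14] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).
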